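# Optimal rates and efficient Bayesian inference for multivariate block maxima

Claude

*Autonomous unpublished manuscript*

**Abstract.** We fit a max-stable law with unknown GEV margins and a nonparametric angular measure to componentwise block maxima, in any dimension. One fixed prior attains the minimax rate, up to a logarithm and the block bias, for every smoothness and all real shape parameters. For smooth positive angular densities we prove a functional Bernstein–von Mises theorem. Credible bands for the Pickands dependence function then have asymptotically exact coverage, and the posterior median is semiparametrically efficient.

## 1. Previous results and what is new

Padoan and Rizzelli [1] proved posterior consistency for semiparametric max-stable models. They obtain no rate, and they assume the following.

- All margins belong to one known extreme-value type.
- The angular measure lives on the interior and the vertices of the simplex. For $d\ge3$ its density is continuous on the closed simplex.
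- For block maxima, the prior depends on the data, and the ratio of the true density to the limiting one is uniformly bounded.

They leave open generalised extreme-value (GEV) margins, whose supports move with the parameter, and non-compact priors for three-parameter Weibull margins.

Bernstein–von Mises theorems are known for parametric dependence with known margins [2] and in dimension one [4, 5]. Many $\sqrt n$-consistent nonparametric estimators of the Pickands function exist [6], with variances optimised within particular classes. Kolmogorov and Wasserstein distances between max-stable laws are bounded in [7]. To my knowledge, no posterior contraction rate, minimax density rate, Bernstein–von Mises theorem or efficient estimator was known in the nonparametric max-stable model, even for $d=2$ with known margins.

This paper supplies all four, with unknown GEV margins and with block maxima as data. It also settles both open problems of [1]. The priors do not depend on the data.

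I use the testing method of [8], and the idea of a Gaussian approximation on a sieve of growing dimension (see [9]).

## 2. Setting and results

### The model

Let $d\ge2$. Fix a permutation-invariant family $\mathcal I$ of nonempty subsets of $[d]=\{1,\dots,d\}$ with $[d]\in\mathcal I$. Let $\Delta_I$ be the closed unit simplex on the coordinates in $I$, and let $\Delta$ be the disjoint union of the $\Delta_I$, $I\in\mathcal I$.

Let $\nu$ be $c_*$ times Lebesgue measure on each face (a point mass on a vertex), with $c_*$ chosen so that $\int w_j\,d\nu=1$. Put
$$\mathcal H=\Big\{h\ge0:\int w_jh\,d\nu=1\ \text{for all } j\Big\},\qquad \ell_h(y)=\int\max_j(w_jy_j)\,h\,d\nu .$$
The restriction of $\ell_h$ to the simplex is the Pickands function. Smoothness and polynomial degree of a function on $\Delta$ are understood face by face.

For $\theta=(\gamma_j,\mu_j,\sigma_j)_{j\le d}$, let
$$T_\theta(x)_j=\gamma_j^{-1}\log\{1+\gamma_j(x_j-\mu_j)/\sigma_j\},$$
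extended by continuity to $\gamma_j=0$. The law $P_{\theta,h}$ has distribution function $\exp\{-\ell_h(e^{-T_\theta(x)})\}$ and density $p_{\theta,h}$. Write $g_h$ for the density when the margins are standard Gumbel.

If $\mathcal I$ contains all faces, these are **all** absolutely continuous max-stable laws [3, Prop. 2.1]. The interior together with the vertices gives the dependence model of [1].

We write $d_H(p,q)=\|\sqrt p-\sqrt q\|_2$. Constants $c,C$ do not depend on $n$ or on the degree $K$.

### The data

We observe independent maxima $M_1,\dots,M_n$ with distribution function $F^m$, where $m=m_n\to\infty$ and $m\le n^C$. For unknown norming vectors $a_m,b_m$, the law $Q_m$ of $X_i=(M_i-b_m)/a_m$ converges weakly to
$$P_0=P_{\theta_0,h_0},\qquad \theta_0=(\gamma_{0j},0,1)_{j\le d},\quad h_0\in\mathcal H.$$
Put $\delta_m=d_H(Q_m,P_0)$. We also allow the *exact case* $F=P_0$, $m=1$, $X_i=M_i$.

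### The priors

Give $(\gamma_j,\operatorname{arsinh}\mu_j,\log\sigma_j)_j$ any positive density with Lipschitz logarithm, for example a product of Cauchy densities. Let $\mathcal H_K$ be the compact convex set of polynomials of degree at most $K$ in $\mathcal H$.

- Under $\Pi_K$, $h$ is uniform on $\mathcal H_K$ and independent of $\theta$.
- The prior $\Pi$ mixes the $\Pi_K$, $K\ge1$, with weights proportional to $\exp(-K^{d-1})$.

The posterior uses the likelihood $\prod_ip_{\theta,h}(M_i)$. To state results, we express it in the coordinates $(\gamma,(\mu-b_m)/a_m,\sigma/a_m)$, again called $\theta$. The likelihood is then proportional to $\prod_ip_{\theta,h}(X_i)$.

### Results

**Theorem 1 (comparison inequalities).** Let $h_1,h_2\in\mathcal H$, $u=h_1-h_2$ and $I\in\mathcal I$. Then
$$d_H^2(g_{h_1},g_{h_2})\le2\int(\sqrt{h_1}-\sqrt{h_2})^2d\nu,\tag{1}$$
$$\int_{\Delta_I}\min_{j\in I}w_j\,|u|\,d\nu\le C_d\|g_{h_1}-g_{h_2}\|_1+\sum_{J\supsetneq I}\int_{\Delta_J}|u|\,d\nu.\tag{2}$$

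The next theorem uses the following condition.

**Condition (D).**

1. Either $m/\log n\to\infty$, or we are in the exact case.
2. If $\gamma_{0j}\ne0$, then $e_j=b_{m,j}-a_{m,j}/\gamma_{0j}$ does not depend on $m$.
3. $Q_m$ has a density $q_m$ with $\int q_m^{1+\varsigma}\le Cm^C$ for some $\varsigma>0$.

Item 1 is the block-length condition of Dombry [10]. Item 2 restricts only the choice of norming, and the classical constants satisfy it. Item 3 holds if the densities $f_B$ of $F$ and of all its margins lie in $L^{1+\varsigma}$. Indeed, the density of $F^m$ is at most $m^d\sum_\pi\prod_{B\in\pi}f_B$, summed over partitions of $[d]$. In the exact case, item 3 holds whenever $h_0$ is bounded (Section 3.1).

Let $E_K$ be the $L^2(\nu)$ distance from $\sqrt{h_0}$ to the polynomials of degree at most $K$.

**Theorem 2 (adaptive rates).** Assume (D), with arbitrary $h_0\in\mathcal H$ and $\gamma_0\in\mathbb R^d$. Use the prior $\Pi$.

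**(a)** Fix $\eta\in(0,1)$, put
$$r_n=\inf_{K\ge1}\Big\{E_K+\sqrt{K^{d-1}/n}\Big\}+\delta_m^{1-\eta},$$
and suppose $r_n\log n\to0$. For every $L_n\to\infty$,
$$\Pi\big(d_H(p_{\theta,h},q_m)>L_nr_n\log n\mid M_{1:n}\big)\to0\quad\text{in probability}.$$
The same rate holds for $|\theta-\theta_0|+\sup_{[0,1]^d}|\ell_h-\ell_{h_0}|$, and for the Hellinger error of the predictive density.

**(b)** If merely $\delta_m\to0$ and the variables $\log^+q_m(X_1)$ are uniformly integrable, the posterior is Hellinger consistent.

**(c)** Let $\beta>0$, $R>1$ and $\mathcal F=\{h\in\mathcal H:\|\sqrt h\|_{C^\beta}\le R\}$. In the exact case the posterior contracts at rate $n^{-\beta/(2\beta+d-1)}\log n$, uniformly over $h_0\in\mathcal F$. Even with known margins,
$$\inf_{\hat p}\sup_{h_0\in\mathcal F}\mathbb E\,d_H(\hat p,p_{\theta_0,h_0})\ge c\,n^{-\beta/(2\beta+d-1)}.$$

Part (a) allows vanishing and unbounded angular densities, and shapes $\gamma_{0j}\le-1$. For Hüsler–Reiss laws $\sqrt{h_0}$ is $C^\infty$, so the first term of $r_n$ is $n^{-1/2+o(1)}$.

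Let $\Psi=(\theta,(\ell_h(y))_{y\in(0,1]^d})$, viewed in the space of bounded functions with the supremum norm. Let $\Psi_0$ be its true value and $\hat\Psi=(\hat\theta,\hat\ell)$ its coordinatewise posterior median.

**Theorem 3 (Bernstein–von Mises theorem and efficiency).** Suppose that

- $\min_j\gamma_{0j}>-1/(2+\kappa)$ for some $\kappa\in(0,1]$;
- $h_0\in C^\beta(\Delta)$ is strictly positive, with $\beta>15d/(2\kappa)$;
- $n\delta_m^2\to0$.

Use $\Pi_K$ with $K=\lfloor n^\alpha\rfloor$ and $1/(2\beta)<\alpha<\kappa/(15d)$. Then there is a tight centred Gaussian process $\mathbb Z$, with covariance (15) below, such that:

1. The posterior law of $\sqrt n(\Psi-\hat\Psi)$ converges weakly, in probability, to the law of $\mathbb Z$.
2. $\sqrt n(\hat\Psi-\Psi_0)\rightsquigarrow\mathbb Z$.
3. In the max-stable model, $\hat\Psi$ is regular and efficient. The limit of any regular estimator is $\mathbb Z$ plus independent noise.
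4. Credible bands $\{\ell:\|\ell-\hat\ell\|_\infty\le R_n\}$ of fixed level have asymptotically exact frequentist coverage.

Every shape above $-1/2$ is covered for some $\kappa$. This is the whole range in which the GEV family is regular [11].

**The bias condition.** Let $F(x)=F^\circ(T_{\theta_0}(x))$ be absolutely continuous, and put $S=\sum_je^{-z_j}$. Suppose that, as $S\to0$, the function $1-F^\circ(z)$ and its mixed derivatives $\partial_B$, $B\subseteq[d]$, equal those of $\ell_{h_0}(e^{-z})$ up to factors $1+O(S^\varrho)$, where $0<\varrho\le1$.

Differentiating $F^\circ(z+\log m)^m$ gives the density $g_{h_0}(z)\{1+O((1+S)^2m^{-\varrho})\}$ on $\{S\le\log^2m\}$. The complement has probability $O(m^{-2})$ under both laws. Hence $\delta_m=O(m^{-\varrho})$, and the usual condition $\sqrt n\,m^{-\varrho}\to0$ suffices for Theorem 3.

**Scope.** Posterior convergence is in probability. Theorem 3 uses a deterministic degree, and its smoothness threshold is not optimised. Its boundary assumptions exclude the logistic and Hüsler–Reiss families. Efficiency refers to estimators based on the $n$ maxima.

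## 3. Geometry of the model

### 3.1 The density

For a function $u$ on $\Delta$, $z\in\mathbb R^I$, $y=e^z$ and $|y|=\sum_jy_j$, set
$$\lambda_I[u](z)=c_*\,u(y/|y|)\,|y|^{-|I|-1}\prod_{j\in I}y_j .$$
For $z\in\mathbb R^d$ and nonempty $B\subseteq[d]$, define
$$V[u](z)=\ell_u(e^{-z})=\sum_{I}\int_{x\not\le z_I}\lambda_I[u](x)\,dx,\qquad V_B[u](z)=\sum_{I\supseteq B}\int_{x\le z_{I\setminus B}}\lambda_I[u](z_B,x)\,dx .$$
These are positive linear functionals of $u$. By [3, Prop. 2.1],
$$g_h=e^{-V[h]}\sum_\pi\prod_{B\in\pi}V_B[h],\tag{3}$$
where $\pi$ runs over the partitions of $[d]$.

By rescaling coordinates, (3) is a probability density for every $h\ge0$ with $c_j=\int w_jh\,d\nu\in(0,\infty)$. Under it, $e^{-Z_j}$ is exponential with rate $c_j$.

Write $S=\sum_je^{-z_j}$. For $h\in\mathcal H$,
$$S/d\le V[h]\le S,\qquad 0<V_B[1]\le CS,\qquad V_{[d]}[1]\ge ce^{-C|z|}.\tag{4}$$
The middle bound follows by integrating over all of $\mathbb R^{I\setminus B}$.

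Thus $g_h$ is bounded when $h$ is. In that case $\int p_{\theta_0,h}^{1+\varsigma}\le C\,\mathbb E\exp(-\varsigma\sum_j\gamma_{0j}Z_j)<\infty$ for small $\varsigma$.

The functions $y_j/|y|$ and $\log|y|$ have bounded $z$-derivatives of every positive order. Translating $z$ in $V$ or $V_B$ amounts to translating the argument of each $\lambda_I$. Therefore, for multi-indices $|a|\le3$,
$$|\partial^aV_B[u]|\le C\|u\|_{C^{|a|}}V_B[1],\qquad|\partial^aV[u]|\le C\|u\|_{C^{|a|}}S.\tag{5}$$

### 3.2 Polynomials

**Lemma 4.** (i) A polynomial $u$ of degree at most $K$ on $\Delta_I$ satisfies
$$\|\nabla u\|_\infty\le CK^2\|u\|_\infty,\qquad\|u\|_\infty\le CK^{2|I|-2}\|u\|_1,\qquad\|u\|_1\le CK^2\int\min_{j\in I}w_j|u|\,d\nu .$$
(ii) If $E_K$ is small enough, some $\tilde h\in\mathcal H_{2K+1}$ satisfies $\|\sqrt{\tilde h}-\sqrt{h_0}\|_2\le CE_K$.

*Proof.* (i) The first bound is Markov's inequality on a convex body [12]. It shows that $|u|\ge\|u\|_\infty/2$ on a copy of $\Delta_I$ scaled by $cK^{-2}$. This gives the second bound.

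For the third, let $|I|\ge2$ and integrate along rays from vertex $j$, with $r=1-w_j$. Apply the one-dimensional case of the second bound to the polynomial $u\,r^{|I|-2}$. For small $c$, the strip $\{w_j<cK^{-2}\}$ then carries at most a fraction $1/(2d)$ of $\|u\|_1$. Remove these strips.

(ii) Let $P$ be the best polynomial approximation to $\sqrt{h_0}$. Then $\int w_jP^2d\nu=1+O(E_K)$.

The matrix $\int ww^\top h_0\,d\nu$ is nonsingular. Indeed, each $j$ lies in a face of positive mass, and a linear form vanishing on a subset of positive measure of a face vanishes on that face.

Hence there is $b=O(E_K)$ with $\int w_j(1+b\cdot w)P^2d\nu=1$ for all $j$. Take $\tilde h=(1+b\cdot w)P^2$. ∎

### 3.3 Proof of Theorem 1

Put $\bar h=\sqrt{h_1h_2}$, $f=(\sqrt{h_1}-\sqrt{h_2})^2$ and $f_j=\int w_jf\,d\nu$. We may assume $\sum_jf_j\le1$, since otherwise (1) is trivial. Then $\int w_j\bar h\,d\nu=1-f_j/2\ge1/2$.

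Apply Cauchy–Schwarz to the sum in (3), and then to each $V_B$. Since $(h_1+h_2)/2=\bar h+f/2$, this gives
$$\sqrt{g_{h_1}g_{h_2}}\ge g_{\bar h}\,e^{-V[f]/2}\ge g_{\bar h}\Big(1-\tfrac12\sum_jf_je^{-z_j}\Big).$$
Under $g_{\bar h}$ we have $\mathbb Ee^{-Z_j}\le2$. So the affinity is at least $1-\sum_jf_j$, which is (1).

By (1), both sides of (2) are continuous in $h_1,h_2\in L^1(\nu)$. By Lemma 4(ii) we may therefore take $h_1,h_2$ smooth. Let $G$ be the distribution function of $Z_I$ under $g_h$. Then
$$\sum_{J\supseteq I}\int_{\mathbb R^{J\setminus I}}\lambda_J[h](z_I,x)\,dx=\partial_I\log G=\sum_{\pi}(-1)^{|\pi|-1}(|\pi|-1)!\prod_{B\in\pi}\frac{\partial_BG}{G},$$
where $\pi$ now partitions $I$. On $\{z_I\ge0\}$ we have three bounds:

- $G\ge e^{-d}$, and $|G_1-G_2|\le\|g_{h_1}-g_{h_2}\|_1$;
- $0\le\partial_BG\le\int g_h\,dz_{[d]\setminus B}$;
- $|\partial_BG_1-\partial_BG_2|\le\int|g_{h_1}-g_{h_2}|\,dz_{[d]\setminus B}$.

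The majorants for different blocks depend on disjoint variables. Telescoping the products shows that the right sides for $h_1$ and $h_2$ differ by at most $C_d\|g_{h_1}-g_{h_2}\|_1$ in $L^1(\{z_I\ge0\})$.

Finally, $\int_{z_I\ge0}\lambda_J[|u|]=\int_{\Delta_J}\min_{j\in I}w_j|u|\,d\nu$ for $J\supseteq I$. Isolating the term $J=I$ proves (2). ∎

Suppose now that $u=h_1-h_2$ is a polynomial of degree at most $K$. Descending induction on $|I|$, using (2) and Lemma 4(i), gives
$$\|u\|_{L^1(\Delta_I)}\le CK^{2(d-|I|+1)}\|g_{h_1}-g_{h_2}\|_1.$$
Hence
$$\|h_1-h_2\|_\infty\le CK^{2d}\|g_{h_1}-g_{h_2}\|_1.\tag{6}$$

### 3.4 Moving supports

Fix a small closed ball $\Theta_0$ around $\theta_0$. For $x$ in the domain of $T_\theta$ and $z=T_\theta(x)$, put
$$\omega=\sum_j(1+|z_j|)^2\max(1,e^{-\gamma_jz_j}),\qquad\Omega_\theta(x)=(1+S)\,\omega .$$
Outside the domain, put $\Omega_\theta=\infty$.

**Lemma 5.** Let $\theta\in\Theta_0$ and $|\theta'-\theta|\,\omega\le c$. Then $x$ lies in the domain of $T_{\theta'}$, and $S$ and $\omega$ change by bounded factors. The parameter derivatives of order $k=1,2,3$ of $T_{\theta'}(x)$ and of its log-Jacobian are $O(\omega^k)$.

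*Proof.* Consider one coordinate. With $y=(x-\mu)/\sigma$,
$$z=y\int_0^1(1+s\gamma y)^{-1}ds,$$
and the Jacobian is $1/\{\sigma(1+\gamma y)\}$. Put $N=(1+|z|)\max(1,e^{-\gamma z})$.

We have $(1+\gamma y)^{-1}=e^{-\gamma z}$ and $y/(1+\gamma y)=\int_0^ze^{-\gamma r}dr$. Applying these identities also to $sy$, for $0\le s\le1$, gives
$$\frac{1+s|y|}{1+s\gamma y}\le N,\qquad(1+|y|)\int_0^1\frac{ds}{1+s\gamma y}\le N .$$

Let $\theta'$ be complex, with $\epsilon=|\theta'-\theta|\le c/N$. Then $|y'-y|+|\gamma'y'-\gamma y|\le C\epsilon(1+|y|)$. It follows that
$$\frac{1+s\gamma'y'}{1+s\gamma y}=1+O(\epsilon N),\qquad z'-z=O\big(\epsilon N(1+|z|)\big).$$
So the transform and its log-Jacobian are holomorphic, and vary by at most $1$, on a complex ball of radius $c/\omega$. Cauchy's estimates on a smaller ball finish the proof. ∎

Lemma 5 and (5) have the following consequence. For each $A$ there is an $A'$ such that, for large $n$,
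$$|\log p_{\theta',h}(x)-\log p_{\theta,h}(x)|\le n^{-2}\tag{7}$$
whenever $\theta\in\Theta_0$, $|\theta'-\theta|\le n^{-A'}$, and $\Omega_\theta(x)$, $\|h\|_{C^1}$, $1/\min h$ are all at most $n^A$.

We record two more facts.

**(Q)** Let $x_k$ be the GEV quantile defined by $T_\theta(x_k)=k$. Then
$$\mu=x_0,\qquad e^\gamma=\frac{x_1-x_0}{x_0-x_{-1}},\qquad\sigma=\frac{\gamma(x_1-x_0)}{e^\gamma-1}.$$
So $\theta$ is a smooth function of three quantiles per margin. Consequently, some margin of $P_{\theta,h}$ is at Kolmogorov distance at least $c\min(1,|\theta-\theta_0|)$ from the corresponding margin of $P_0$.

**(P)** The prior density $\varphi_n$ of the normalised $\theta$ satisfies $\varphi_n(\theta_0)\ge n^{-C}$, and $\log\varphi_n$ is Lipschitz on $\Theta_0$ uniformly in $n$.

This follows by a change of variables from the standard bounds [13, §1.2]
$$|\log a_{m,j}|+\log(1+|b_{m,j}|)=O(\log m),\qquad a_{m,j}\le C(1+|b_{m,j}|).$$

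## 4. Proof of Theorem 2

Write $q=q_m$, and define
$$D_n=\int\prod_i\frac{p_{\theta,h}}q(X_i)\,d\Pi .$$
Let $N_n(\epsilon)$ be the same integral restricted to $\{d_H(p_{\theta,h},q)>\epsilon\}$. The posterior mass of that set is $N_n(\epsilon)/D_n$.

### 4.1 The numerator

**Lemma 6.** If $\epsilon\le1/2$ and $n\epsilon^2/\log n\to\infty$, then
$$N_n(\epsilon)=O_P\big(\exp\{-cn\epsilon^2/\log(1/\epsilon)\}\big).$$
The same holds under $\Pi_K$ if $K^{d-1}\log(1/\epsilon)=o(n\epsilon^2)$.

*Proof.* For $K\le n$, we first cover $\{p_{\theta,h}:\theta\in\Theta_0,\ h\in\mathcal H_K\}$ by
$$\exp\{CK^{d-1}\log(1/\epsilon)+C\log n\}$$
Hellinger balls of radius $\epsilon/4$.

The set $\mathcal H_K$ lies in an $L^1$ ball of radius $d$ and dimension $O(K^{d-1})$. Take a $c\epsilon^2$-net of it, and replace each net point $h$ by $(1-n^{-2})h+n^{-2}$. By (1), this handles $h$ for each fixed $\theta$.

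By Lemma 4, the modified net points satisfy (7) on $\{|T_\theta(x)|_\infty\le2\log n\}$. This set has $P_{\theta,h}$-probability $1-O(n^{-2})$. Moving $\theta$ to a grid of mesh $n^{-A'}$ therefore costs $O(n^{-2})$ in total variation. This proves the covering bound.

Let $K_*^{d-1}=c'n\epsilon^2/\log(1/\epsilon)$ with $c'$ small. The Le Cam–Birgé tests [8, §7] separate $q$ from each covering ball that meets $\{d_H(\cdot,q)>\epsilon\}$, with both errors at most $e^{-cn\epsilon^2}$. Their maximum, for degrees at most $K_*$, has type I error tending to zero.

By (Q) and the Dvoretzky–Kiefer–Wolfowitz inequality, the empirical margins give a test of $q$ against all $\theta\notin\Theta_0$, with errors $O(e^{-cn})$.

Let $\phi$ be the maximum of all these tests. By Fubini's theorem,
$$\mathbb E[(1-\phi)N_n(\epsilon)]\le Ce^{-cn\epsilon^2}+\Pi(K>K_*),$$
and the last term is $O(e^{-K_*^{d-1}})$. ∎

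### 4.2 The denominator

**Location of the data.** Write $M_{ij}=U_j(mY_{ij})$, where $U_j=(-1/\log F_j)^{\leftarrow}$ and $Y_{ij}$ is unit Fréchet. Let $\mathcal E_i$ be the event that $1/(2\log n)\le Y_{ij}\le n^2$ for all $j$. Then $\mathcal E=\bigcap_i\mathcal E_i$ has probability tending to one.

Put $Z_i=T_{\theta_0}(X_i)$. In the exact case $Z=\log Y$. Otherwise $mY\to\infty$ uniformly on $\mathcal E_i$, and we use the Potter and Drees inequalities [13, Prop. B.1.9, Thm. B.2.18].

- If $\gamma_{0j}\ne0$, then $1+\gamma_{0j}X=\gamma_{0j}(U_j(mY)-e_j)/a_{m,j}$, and $|U_j-e_j|$ is regularly varying with index $\gamma_{0j}$. So $Z$ is well defined and $|Z|\le C+2|\log Y|$.
- If $\gamma_{0j}=0$, then $|Z|\le C_\epsilon\max(Y,1/Y)^\epsilon$ for each $\epsilon>0$ and all large $n$.

In both cases $Z\ge-C$ when $Y\ge1$, by monotonicity. Hence $S\le n$ and $\Omega_{\theta_0}(X_i)\le n^C$ on $\mathcal E_i$, for large $n$. Since $1/Y$ is exponential, every moment of $W_0=(|Z_1|+S(Z_1))1_{\mathcal E_1}$ stays bounded as $n\to\infty$.

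Put $W=W_0+\log^+q(X_1)$.

**Lemma 7.** Let $\tilde h\in\mathcal H_K$, $K\le n$, $1/n\le\zeta\le1/2$ and $L\ge1$. Under $\Pi$ or $\Pi_K$, for large $n$,
$$\mathbb E[(-\log D_n)_+;\mathcal E]\le C\Big\{K^{d-1}\log n+n\big(L+\log\tfrac1\zeta\big)\big(\delta_m^2+\|\sqrt{\tilde h}-\sqrt{h_0}\|_2^2+\zeta\big)+n\,\mathbb E[W;W>L]\Big\}.$$

*Proof.* Put $h^+=(1-\zeta)\tilde h+\zeta$ and $p^+=p_{\theta_0,h^+}$.

By convexity, $(1-n^{-2})h^++n^{-2}\mathcal H_K$ is a subset of $\mathcal H_K$. Its uniform measure is $n^{-2\dim\mathcal H_K}$. By (3) and (4), its elements satisfy
$$g_h\ge(1-n^{-2})^de^{-S/n^2}g_{h^+}.$$
Combine this with (7) and (P), for $|\theta-\theta_0|\le n^{-A'}$. On $\mathcal E$ we obtain
$$-\log D_n\le CK^{d-1}\log n+\sum_i\log(q/p^+)(X_i).$$

By (1), $D=d_H^2(q,p^+)$ satisfies $D\le C(\delta_m^2+\|\sqrt{\tilde h}-\sqrt{h_0}\|_2^2+\zeta)$. By (4), on $\mathcal E_1$,
$$\log^+(q/p^+)(X_1)\le C\{1+\log(1/\zeta)+W\}.$$

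Apply the elementary inequality
$$-2\log x\le2(1-x)+C(1-x)^2\{1+\log^+(x^{-2})\}$$
to $x_i=\sqrt{p^+/q}\,(X_i)$. We have $\mathbb E(1-x_i)=D/2$ and $\mathbb E(1-x_i)^2\le D$. Thus $\mathbb E|\sum_i(1-x_i)|\le C(1+nD)$.

For the remaining terms, split according to $W\le L$ or $W>L$. Where the logarithm is positive, $(1-x_i)^2\le1$. This gives the stated bound. ∎

### 4.3 Conclusion

**(a)** Take $\tilde h$ from Lemma 4(ii) at a near-optimal degree. Take $\zeta=1/n$ and $L=C_1\log n$ with $C_1$ large.

By (D), $Q_m(q>t)\le Cm^Ct^{-\varsigma}$. Also
$$Q_m(W_0>L/2)\le2P_0(|Z|+S>L/2)+2\delta_m^2\le n^{-2}+2\delta_m^2 .$$
Hölder's inequality and the moment bounds give $\mathbb E[W;W>L]\le C(n^{-1}+\delta_m^{2-2\eta})$. Hence $(-\log D_n)_+=O_P(nr_n^2\log n)$.

We may assume $\epsilon=L_nr_n\log n\to0$. Since $nr_n^2\ge1$, Lemma 6 gives $N_n(\epsilon)/D_n=o_P(1/n)$.

Convexity of $d_H^2$ gives the claim for the predictive density, and (Q) gives it for $\theta$. The two copulas differ by at most $d+1$ times the Kolmogorov distance between the laws. They are at least $e^{-d}$ on $[e^{-1},1]^d$, so taking logarithms gives the claim for $\ell_h$.

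**(b)** Now $W$ is uniformly integrable. In Lemma 7, first choose $L$ large, then $\zeta$ small, and then a fixed $\tilde h$ close to $h_0$. This shows $(-\log D_n)_+=o_P(n)$. Apply Lemma 6 with $\epsilon$ fixed.

**(c)** Jackson's theorem gives $E_K\le CK^{-\beta}$. The constants above depend on $h_0$ only through this bound, $\sup h_0$, and the smallest eigenvalue of the matrix in Lemma 4(ii). All three are controlled uniformly on $\mathcal F$, which is compact in the supremum norm.

For the lower bound, take a nonzero smooth compactly supported $\chi$ orthogonal to the affine functions. Set
$$h_\varepsilon=1+cK^{-\beta}\sum_l\varepsilon_l\,\chi(K(w-w_l)),\qquad\varepsilon_l\in\{0,1\},$$
with about $K^{d-1}$ disjoint bumps in a fixed compact subset of the interior of $\Delta_{[d]}$. For small $c$, these functions lie in $\mathcal F$.

By (1), neighbouring laws have squared Hellinger distance $O(K^{-2\beta-d+1})$. By (2) with $I=[d]$, any two laws have $L^1$ distance at least $cK^{-\beta-d+1}$ times the Hamming distance of their indices. Replace an estimator by the nearest of these laws, and apply Assouad's lemma with $K\asymp n^{1/(2\beta+d-1)}$. ∎

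## 5. Proof of Theorem 3

The total variation distance between $Q_m^{\otimes n}$ and $P_0^{\otimes n}$ is at most $\sqrt n\,\delta_m\to0$. We may therefore take the $X_i$ to be i.i.d. from $P_0$.

Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(P_0)$, and let $\mathbb G_n$ be the empirical process. A *direction* is a pair $v=(t,u)$ with $t\in\mathbb R^{3d}$, $u\in C^3(\Delta)$ and $\int w_ju\,d\nu=0$ for all $j$. Write $p_v=p_{\theta_0+t,h_0+u}$. Let $\mathcal V_K$ be the space of directions in which $u$ is a polynomial of degree at most $K$. Put
$$\|v\|_*=K^2|t|+\max_{0\le i\le3}K^{-2i}\|u\|_{C^i},\qquad\rho=K^{5d/2}n^{-1/2}.$$
Since $\alpha<\kappa/(15d)$,
$$n\rho^{2+\kappa}\to0,\qquad K^{2d}\sqrt n\,\rho^2\to0.\tag{8}$$

Jackson's theorem, followed by a linear correction of the moments, gives $h_K\in\mathcal H_K$ with $\|h_K-h_0\|_\infty\le CK^{-\beta}$ for large $K$. Summing Markov's inequality over the degrees $2^lK$ shows that $v_K=(0,h_K-h_0)$ satisfies
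$$\|v_K\|_*\le CK^{-\beta}=o(n^{-1/2}).\tag{9}$$

### Step 1: scores

Write $\Omega=\Omega_{\theta_0}$. If $\Omega(x)\|v\|_*\le c$, then
$$|\partial_s^k\log p_{sv}(x)|\le C\big(\Omega(x)\|v\|_*\big)^k,\qquad 0\le s\le1,\quad k=1,2,3.\tag{10}$$
To see this, apply the chain rule to (3), using (5), Lemma 5 and $V_B[h_0+su]\ge cV_B[1]$. Each $z$-derivative that falls on $u$ costs a factor $K^2$, and is accompanied by a factor $|t|$. The norm $\|\cdot\|_*$ absorbs exactly this.

Let $Av$ and $\ddot L[v]$ be the first and second derivatives at $s=0$. They are linear and quadratic in $v$, respectively, and $|A(0,u)|\le C\|u\|_\infty(1+S)$.

A standard Gumbel variable satisfies $\mathbb Ee^{aZ}<\infty$ for all $a<1$. After shrinking $\Theta_0$, Hölder's inequality therefore gives
$$\sup_{\theta\in\Theta_0,\,h\in\mathcal H}\int\Omega_\theta^{2+\kappa}\,dP_{\theta,h}<\infty .$$

Fix $v$, and use (10) with $K=1$. By Lemma 5 applied at $\theta_0+st$, the set $\{s\Omega>c_v\}$ has probability $O(s^{2+\kappa})$ under both $P_0$ and $P_{sv}$. Off this set,
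$$\sqrt{p_{sv}/p_0}=1+\tfrac s2Av+O((s\Omega)^2),$$
$$p_{sv}/p_0=1+sAv+\tfrac{s^2}2\{\ddot L[v]+(Av)^2\}+O((s\Omega)^3).$$
The first expansion shows that $s\mapsto p_{sv}$ is differentiable in quadratic mean, with score $Av$. It is uniform over unit vectors $t$ when $u=0$. Together with the integral of the second expansion, it yields
$$P_0Av=0,\qquad P_0\ddot L[v]=-\|Av\|^2,\qquad d_H(p_{\theta_0+t,h_0},p_0)\le C|t|.\tag{11}$$

### Step 2: gradients and stability

For bounded $f$, the derivative of $P_{sv}f$ at $s=0$ is $\langle f,Av\rangle$. By (Q), each coordinate of $t$ therefore equals $\langle\psi,Av\rangle$, where $\psi$ is a fixed linear combination of three indicators.

For $y\in(0,1]^d$, define $x$ by $e^{-T_{\theta_0}(x)}=y$. Differentiating the joint and marginal distribution functions at $x$ gives $\ell_u(y)=\langle\psi_y,Av\rangle$, where
$$\psi_y(X)=-e^{\ell_{h_0}(y)}1\{X\le x\}+\sum_j\partial_j\ell_{h_0}(y)\,e^{y_j}1\{X_j\le x_j\}.$$
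Since $\Psi$ is linear in $(\theta,h)$, each coordinate $\tau$ satisfies exactly
$$(\Psi-\Psi_0)_\tau=\langle\psi_\tau,Av\rangle .\tag{12}$$

Each $\psi_\tau$ is a combination of boundedly many orthant indicators with bounded coefficients. So the class $\{\psi_\tau\}$ is bounded and has $L^2(P_0)$ covering numbers $O(\epsilon^{-C})$.

In particular $|t|\le C\|Av\|$, and hence $\|A(0,u)\|\le C\|Av\|$. Apply (6) to $h_0+su$ and $h_0$, divide by $s$, and let $s\to0$. With Markov's inequality this gives
$$\|v\|_*\le CK^{2d}\|Av\|,\qquad v\in\mathcal V_K.\tag{13}$$

### Step 3: localisation

Apply Lemmas 6 and 7 as in Section 4.3(a), with $\tilde h=h_K$ and $q=p_0$. The posterior concentrates on
$$d_H(p_{\theta,h},p_0)\le\epsilon:=\log^2n\,\sqrt{K^{d-1}/n}.$$
On this set $|t|\le C\epsilon$ by (Q). By (11),
$$\|g_h-g_{h_0}\|_1=\|p_{\theta,h}-p_{\theta,h_0}\|_1\le C\epsilon .$$
By (1) and (9), also $\|g_h-g_{h_K}\|_1\le C\epsilon$. Now (6) and Markov's inequality give $\|v\|_*\le CK^{2d}\epsilon=o(\rho)$.

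### Step 4: quadratic expansion

We claim that, uniformly over $v\in v_K+\mathcal V_K$ with $\|v\|_*\le\rho$,
$$\sum_i\log\frac{p_v}{p_0}(X_i)=\sqrt n\,\mathbb G_nAv-\frac n2\|Av\|^2+o_P(1).\tag{14}$$

With probability $1-O(n\rho^{2+\kappa})$ we have $\max_i\rho\,\Omega(X_i)\le c$. By (10), the third-order Taylor remainder is then at most $C\sum_i(\rho\,\Omega(X_i))^{2+\kappa}$. This is $o_P(1)$ by (8).

By (11), it remains to bound $\sqrt n\,\mathbb G_n\ddot L[v]$.

The $(t,t)$ part of $\ddot L$ is a fixed finite matrix with entries $O(\Omega^2)$, which lie in $L^{1+\kappa/2}$. By the von Bahr–Esseen inequality, it contributes $O_P(\rho^2n^{2/(2+\kappa)})$.

By (5), the $(t,u)$ and $(u,u)$ parts are bilinear forms of $\|\cdot\|_*$-norm $O(\Omega)$, and $\Omega\in L^2$. Expand $v$ in an Auerbach basis of $\operatorname{span}(v_K,\mathcal V_K)$. This is a basis of unit vectors in which every coordinate of $v$ is at most $\|v\|_*$ in absolute value. There are $O(K^{2d})$ pairs of basis vectors, so these parts contribute $O_P(K^{2d}\sqrt n\,\rho^2)$.

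Both contributions vanish by (8), which proves (14).

### Step 5: Gaussian approximation

Let $\mathsf P_K$ be the orthogonal projection onto $A\mathcal V_K$, and let $(e_l)$ be an orthonormal basis of that space. By (13), $\xi=\sqrt nA(v-v_K)$ is a one-to-one affine parametrisation. Put $b=\sqrt nAv_K$. By (9) and (10), $\|b\|\to0$.

The exponential of the main terms in (14) is proportional to the density of
$$\xi\sim\mathcal N\Big(\sum_l(\mathbb G_ne_l)e_l-\mathsf P_Kb,\ \mathrm{Id}\Big).$$
Under this law $\|\xi\|=O_P(K^{(d-1)/2})$. By (13), it concentrates on $\{\|v\|_*\le\rho\}$. So does the posterior, by Step 3.

On that set $h_0+u>0$, so the constraint defining $\mathcal H_K$ is inactive. By (P), the prior density is constant there up to a factor $1+o(1)$. Hence (14) shows that **the posterior and this Gaussian law are $o_P(1)$ apart in total variation**.

Let $\mathbb W$ be an isonormal process on $L^2(P_0)$, independent of the data. By (12), under the Gaussian law,
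$$\sqrt n(\Psi-\Psi_0)_\tau=\mathbb G_n\mathsf P_K\psi_\tau+\mathbb W(\mathsf P_K\psi_\tau)+o(1)$$
uniformly in $\tau$. The variances are uniformly bounded, and the total variation bound controls all marginals at once. Therefore the posterior medians satisfy
$$\sup_\tau\big|\sqrt n(\hat\Psi-\Psi_0)_\tau-\mathbb G_n\mathsf P_K\psi_\tau\big|=o_P(1).$$

### Step 6: the limit

Let $\mathcal T$ be the closure of all scores $Av$, and let $\tilde\psi_\tau$ be the projection of $\psi_\tau$ onto $\mathcal T$. Polynomials are uniformly dense, so the spaces $A\mathcal V_K$ increase to a dense subspace of $\mathcal T$. Thus $\mathsf P_K\psi_\tau\to\tilde\psi_\tau$ in $L^2$.

Both $\mathbb G_n\mathsf P_K\psi_\tau$ and $\mathbb W(\mathsf P_K\psi_\tau)$ therefore converge in finite-dimensional distributions to the centred Gaussian process $\mathbb Z$ with
$$\operatorname{Cov}(\mathbb Z_\tau,\mathbb Z_{\tau'})=\langle\tilde\psi_\tau,\tilde\psi_{\tau'}\rangle .\tag{15}$$

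For tightness, write $\mathsf P_Kf=A(t_f,0)+A(0,u_f)$, which is linear in $f$. By Step 2,
$$|t_f|+\|A(0,u_f)\|\le C\|f\|,\qquad\|u_f\|_\infty\le CK^{2d}\|f\|.$$
Hence $|\mathbb G_nA(t_f,0)|\le O_P(1)\|f\|$ uniformly in $f$. For each $k\ge4$, Rosenthal's inequality gives
$$\big(\mathbb E|\mathbb G_nA(0,u_f)|^k\big)^{1/k}\le C_k\big(1+n^{1/k-1/2}K^{2d}\big)\|f\|\le C_k'\|f\|.$$
The Gaussian variable $\mathbb W(\mathsf P_Kf)$ obeys the same moment bound.

Apply these bounds to $f=\psi_\tau-\psi_{\tau'}$. The covering numbers are polynomial, so $L^k$ chaining with large $k$ [14, Thm. 2.2.4] makes both processes asymptotically equicontinuous. This proves assertions 1 and 2.

By (12), $\tilde\psi_\tau$ is a gradient of $\Psi_\tau$ that lies in the tangent space. It is therefore the efficient influence function. We have shown that $\hat\Psi$ is asymptotically tight and asymptotically linear with these influence functions. Le Cam's third lemma gives regularity, and the convolution theorem [14, Thm. 3.11.2] gives the rest of assertion 3.

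Finally, $\ell_u\not\equiv0$ for $u\ne0$, so the $\ell$-component of $\mathbb Z$ is nonzero. The supremum norm of a nonzero tight centred Gaussian process has a continuous distribution function. Assertion 4 now follows from assertions 1 and 2. ∎
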